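# A short proof of the classification of Artin groups with decidable submonoid membership

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Nyberg-Brodda, and Foniqi, classified the Artin groups with decidable submonoid or rational subset membership problem. Their proofs embed right-angled Artin groups, using the Tits conjecture and cases of its generalisation. We give a short proof from textbook facts that uses none of these embedding theorems. Undecidability follows from three commutation relations and two homomorphisms to free groups, and each homomorphism is read off from three linearly dependent roots.

## 1. Introduction

Let $\Gamma$ be a finite simple graph with vertex set $S$, each edge $st$ carrying an integer label $m_{st}\ge 2$. Put $m_{st}=\infty$ for distinct non-adjacent vertices. The Artin group $A=A(\Gamma)$ has generating set $S$ and, for each edge $st$, the relation $sts\cdots=tst\cdots$ with $m_{st}$ letters on each side.

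The *submonoid membership problem* asks whether a given element lies in the submonoid generated by a given finite set. The *rational subset membership problem* asks whether a given element is the label of an accepting path in a given finite automaton. Group elements are given as words.

**Theorem 1** ([GN, Theorem 4.4]; see also [F]). *The following are equivalent.*

1. *$A$ has decidable submonoid membership problem.*
2. *$A$ has decidable rational subset membership problem.*
3. *$\Gamma$ has no induced subgraph of the following kinds:*
   - *(a) a square with all sides labelled 2, together with zero, one or two diagonals with labels greater than 2;*
   - *(b) a triangle with at most one label 2;*
   - *(c) a path on four vertices with all labels 2, or a path on three vertices with at most one label 2.*

*If condition 3 fails, then $A$ contains a fixed finitely generated submonoid in which membership is undecidable.*

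### Previous work

Lohrey and Steinberg [LS] proved the right-angled case, building on Aalbersberg and Hoogeboom [AH]. The two proofs of Theorem 1 that I know, [GN] and [F], share one plan.

- For undecidability, they embed $F_2\times F_2$ or the right-angled Artin group $A(P_4)$ of the four-vertex path, and then quote Mikhailova [Mik] or [LS]. The embeddings come from Crisp and Paris's solution of the Tits conjecture [CP] and, following Almeida and Lima [AL1], from Jankiewicz and Schreve's work on the generalised Tits conjecture [JS].
- For decidability, they use the closure theorems of [LS]. In [GN] these are combined with the classification of subgroup separable Artin groups [AL1, AL2].

Kazachkov [K] recently settled *subgroup* membership for right-angled Artin groups. That result does not give Theorem 1, because subgroup membership is decidable in $A(P_4)$. Its applications to other Artin groups again use [CP] and [JS].

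### What is new

The embeddings are unnecessary. Instead of showing that four elements satisfy no unexpected relation, we show only that two commutators survive in free quotients.

- **Proposition 2** is an undecidability criterion of this kind, valid in every group. It is proved directly from counter machines and treats paths and squares together.
- **Lemma 3** constructs the free quotients by following three points on a line. Applying it to all the forbidden graphs takes two inner products.

The decidable direction is also proved in full. It is a streamlined form of the argument in [LS], and I claim no new method there. A one-paragraph graph argument replaces [AL1, AL2], and finite extensions are avoided.

None of the results listed under "Previous work" is used. The inputs are Minsky's theorem, Parikh's theorem, and basic facts about semilinear sets, free groups and free products, root systems, and three-strand braids. They are stated where needed. Throughout, $\mathbb N=\{0,1,2,\dots\}$.

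### The forbidden graphs

Condition 3 fails exactly when $\Gamma$ contains one of two configurations:

- **(T)** three vertices inducing a connected subgraph with at most one label 2;
- **(Q)** four distinct vertices $s_1,\dots,s_4$ with $m_{12}=m_{23}=m_{34}=2$ and $m_{13},m_{24}\neq2$, where $m_{ij}=m_{s_is_j}$.

Indeed, (T) describes the forbidden graphs on three vertices, and those on four vertices satisfy (Q). Conversely, suppose that (Q) occurs and (T) does not. If $m_{14}=2$, we have a graph of kind (a). Otherwise $\{s_1,s_3,s_4\}$ and $\{s_1,s_2,s_4\}$ each carry just one label 2, so both are disconnected. Then $m_{13}=m_{14}=m_{24}=\infty$, and we have the four-vertex path in (c).

## 2. An undecidability criterion

Minsky's theorem [Min, Chapter 14] gives a deterministic two-counter machine for which it is undecidable whether a given configuration leads to the halting state with both counters zero. We put it in arithmetic form, as Conway did [C].

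Number the states $0,\dots,m-1$, with $0$ the halting state. Write $n\in\mathbb N$ as $m(z-1)+j$ with $z\geq1$ and $0\le j<m$. Regard $j$ as the state, and the exponents of 2 and 3 in $z$ as the counters. A step of the machine chooses a new state and multiplies $z$ by one of $1,2,3,\frac12,\frac13$. If no instruction applies, we leave $n$ unchanged. Both choices depend only on $n$ modulo $D=6m$. We obtain a function $g:\mathbb N\to\mathbb N$ and integers $u_i\ge1$ such that

$$g(Dj+i)=u_ij+g(i)\qquad(j\in\mathbb N,\ 0\le i<D),\tag{1}$$

and such that the set

$$Z=\{n\in\mathbb N: g^N(n)=0\text{ for some }N\ge0\}$$

is undecidable.

Call two elements of a group $H$ **independent in $H$** if some homomorphism from $H$ to a free group sends them to non-commuting elements.

**Proposition 2.** *Let $a,b,c,d\in H$ satisfy*

$$ab=ba,\qquad bc=cb,\qquad cd=dc.$$

*Suppose that $b,d$ are independent in $H$ and that $a,c$ are independent in $H$. Then $\langle a,b,c,d\rangle$ contains a finitely generated submonoid in which membership is undecidable.*

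As in [AH], powers of $b$ and $c$ will be counters, and $d$ and $a$ will test them for zero. A related encoding of arithmetic progressions appears in [K]. Marking the states of an automaton by free generators is an idea from [LS].

**Proof.** We use two facts about free groups. The centraliser of a non-trivial element is cyclic, and two non-commuting elements form a basis of the subgroup they generate.

**Step 1: normalisation.** Choose homomorphisms $\varphi,\psi$ to free groups with $[\varphi(b),\varphi(d)]\ne1$ and $[\psi(a),\psi(c)]\neq1$. Since $\varphi(c)$ commutes with both $\varphi(b)$ and $\varphi(d)$, it is trivial. Likewise $\psi(b)=1$.

Since $\varphi(a)$ commutes with $\varphi(b)\neq1$, we have $\varphi(a^kb^l)=1$ for some integers $k\ne0$ and $l$. Replace $a$ by $a^kb^l$. This preserves the three relations and replaces $\psi(a)$ by a non-zero power of itself. Symmetrically, replace $d$ by an element $d^{k'}c^{l'}\in\ker\psi$ with $k'\neq 0$. Restricting to the subgroup generated by the new $a,b,c,d$, we may regard $\varphi$ and $\psi$ as maps to the free group on $x,y$, with

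$$\varphi:(a,b,c,d)\mapsto(1,x,1,y),\qquad \psi:(a,b,c,d)\mapsto(y,1,x,1).\tag{2}$$

Put $K=D+5$. For $0<q<K$ define the *marker* $h_q=(bc)^q\,da\,(bc)^{-q}$. Both maps send $h_q$ to $y_q=x^qyx^{-q}$. The elements $x^K,y,y_1,\dots,y_{K-1}$ are the Schreier basis of the subgroup of words whose exponent sum in $x$ is divisible by $K$.

Keep the markers, and replace $b,c,x$ by their $K$-th powers. The three relations and (2) still hold. Moreover, $\varphi(h_q)=\psi(h_q)=y_q$, and $x,y,y_1,\dots,y_{K-1}$ now freely generate a free group.

**Step 2: an automaton that iterates $g$.** Take states $\mathsf{in},\mathsf{copy},\mathsf{out},q_0,\dots,q_{D-1}$. The transitions are

$$\mathsf{in}\xrightarrow{\,b^{-i}c^{g(i)}\,}q_i\xrightarrow{\ d\ }\mathsf{copy}\xrightarrow{\ a\ }\mathsf{in}\xrightarrow{\ 1\ }\mathsf{out}\qquad(0\le i<D),$$

together with loops labelled

$$b^{-D}c^{u_i}\text{ at }q_i,\qquad bc^{-1}\text{ at }\mathsf{copy},\qquad (da)^{-1}\text{ at }\mathsf{out}.$$

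Consider a single round from $\mathsf{in}$ back to $\mathsf{in}$ that takes the loop at $q_i$ exactly $j$ times and the loop at $\mathsf{copy}$ exactly $l$ times. Put $k=Dj+i$. By (1) and $bc=cb$, its label is

$$\rho(k,l)=b^{-k}c^{g(k)}\,d\,c^{-l}b^{l}\,a.$$

So the set $R$ of labels of paths from $\mathsf{in}$ to $\mathsf{out}$ consists of the elements

$$\rho(k_1,l_1)\cdots\rho(k_N,l_N)\,(da)^{-L}\qquad(N,L,k_j,l_j\in\mathbb N).$$

*Claim. Let $n\in\mathbb N$. If $n\in Z$, then $1\in b^nR$. Conversely, if $\varphi$ and $\psi$ both kill the same element of $b^nR$, then $n\in Z$.*

The relations give $b^k\rho(k,g(k))=da\,b^{g(k)}$. Therefore

$$b^n\rho\big(n,g(n)\big)\cdots\rho\big(g^{N-1}(n),g^N(n)\big)=(da)^N\,b^{g^N(n)},$$

which proves the first assertion.

For the second, if the element has $N=0$, then $x^n=y^L$ and so $n=0\in Z$. If $N\geq1$, applying $\varphi$ and $\psi$ gives

$$x^{n-k_1}y\,x^{l_1-k_2}y\cdots x^{l_{N-1}-k_N}y\,x^{l_N}=y^L,\qquad x^{g(k_1)-l_1}y\cdots x^{g(k_N)-l_N}y=y^L.$$

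No letter $y$ can cancel, so every displayed exponent of $x$ is zero. Thus $k_1=n$, $l_j=g(k_j)$, $k_{j+1}=l_j$ and $l_N=0$. Hence $g^N(n)=0$, and the claim is proved.

**Step 3: the submonoid.** Identify the $D+3$ states with distinct indices in $\{1,\dots,K-1\}$. Let $M$ be the monoid generated by the elements $h_p\,w\,h_q^{-1}$, one for each transition $p\xrightarrow{w}q$. We show that

$$h_{\mathsf{in}}\,b^{-n}\,h_{\mathsf{out}}^{-1}\in M\iff n\in Z.\tag{3}$$

If $n\in Z$, then $b^{-n}\in R$. Multiplying the generators along a path with this label gives the required element.

For the converse, first note that *neither $\varphi$ nor $\psi$ kills the label of a non-empty closed path*. If the path repeats a single loop, each image is a non-zero power of $x$ or $y$. Otherwise the path avoids $\mathsf{out}$ and uses transitions labelled $d$ and $a$, so both images have positive exponent sum in $y$.

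A product of generators of $M$ corresponds to a sequence of transitions. Cut this sequence into maximal paths. The product becomes

$$(h_{p_1}w_1h_{p_1'}^{-1})\cdots(h_{p_k}w_kh_{p_k'}^{-1}),$$

where $w_j$ labels a non-empty path from $p_j$ to $p_j'$, and $p_j'\ne p_{j+1}$. Its image under $\varphi$ is

$$\big(y_{p_1}\varphi(w_1)y_{p_1'}^{-1}\big)\cdots\big(y_{p_k}\varphi(w_k)y_{p_k'}^{-1}\big).\tag{4}$$

Write each $\varphi(w_j)$ as a reduced word in $x,y$. Then (4) is reduced, because $p_j'\neq p_{j+1}$ and because $\varphi(w_j)\ne1$ whenever $p_j=p_j'$. The same holds for $\psi$.

If the product equals $h_{\mathsf{in}}b^{-n}h_{\mathsf{out}}^{-1}$, then (4) is the word $y_{\mathsf{in}}x^{-n}y_{\mathsf{out}}^{-1}$. So $k=1$, $p_1=\mathsf{in}$ and $p_1'=\mathsf{out}$. Cancelling the markers in $H$ gives $b^{-n}=w_1\in R$, and $n\in Z$ by the claim. This proves (3). ∎

## 3. Three roots give a three-strand braid

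Let $W$ be the Coxeter group obtained from $A$ by adding the relations $s^2=1$, and let $P=\ker(A\to W)$. We will apply Proposition 2 with $H=P$.

Recall the geometric representation [H, §§5.3–5.7]. The real vector space $V$ with basis $(e_s)_{s\in S}$ carries the symmetric bilinear form

$$(e_s\mid e_s)=1,\qquad (e_s\mid e_t)=-\cos(\pi/m_{st})\quad(s\ne t),$$

where $\pi/\infty=0$. The group $W$ acts by $s(v)=v-2(v\mid e_s)e_s$. The *roots* are the vectors $we_s$. We need two standard facts.

- Every root is *positive* (all coordinates $\geq0$) or *negative* (all coordinates $\le0$). The only roots whose sign is changed by $s$ are $\pm e_s$.
- If $\alpha$ and $\beta$ are roots, so is $\beta-2(\alpha\mid\beta)\alpha$.

A positive word in $S$, read from an element of $W$, gives a sequence of steps $w\to ws$. Say that the step $w\to ws$ *crosses* the positive root among $\pm we_s$. This is the only positive root $\delta$ for which $w^{-1}\delta$ and $(ws)^{-1}\delta$ have different signs.

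Neither side of a defining relation of $A$ crosses a root twice, wherever it is read from. Indeed, for $m=m_{st}<\infty$, the $m$ vectors $e_s,\,se_t,\,ste_s,\dots$ lie in a Euclidean plane, at angles $0,\pi/m,\dots,(m-1)\pi/m$ from $e_s$.

For a positive word $u$, let $V_u$ be the span of those $e_s$ for which $s$ occurs in $u$. Read from $1$, the word $u$ crosses only roots in $V_u$.

**Lemma 3.** *Let $u,v$ be positive words representing elements of $P$. Suppose that, read from $1$, the word $u$ crosses a root $\alpha\notin V_v$ and the word $v$ crosses a root $\beta\notin V_u$. If $(\alpha\mid\beta)<0$, then $u,v$ are independent in $P$.*

The construction imitates the deletion of strands from a braid, as do the retractions onto standard parabolic subgroups of Godelle and Paris [GP]. Here we keep just three roots, which need not form a root subsystem.

**Proof.** Put $\kappa=-2(\alpha\mid\beta)>0$. Then $\gamma=\kappa\alpha+\beta$ is a third positive root. Let $f:V\to\mathbb R$ be the sum of the coordinates. To $w\in W$ attach three points of the real line:

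$$p_1=-\kappa f(w^{-1}\alpha),\qquad p_2=0,\qquad p_3=f(w^{-1}\beta).$$

The differences $p_2-p_1$, $p_3-p_2$ and $p_3-p_1$ have the signs of the roots $w^{-1}\alpha$, $w^{-1}\beta$ and $w^{-1}\gamma$. So the points are distinct, and $p_1<p_2<p_3$ when $w=1$.

A step $w\to ws$ crosses only one root. It therefore either preserves the order of the points or swaps two neighbours. In the braid group

$$B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle,$$

put $\lambda(w,s)=\sigma_i$ if the step swaps the $i$-th and $(i+1)$-st points from the left, and put $\lambda(w,s)=1$ otherwise. Let $s$ act on the set $B_3\times W$ by the bijection

$$(\xi,w)\cdot s=(\xi\,\lambda(w,s),\ ws).$$

These bijections satisfy the relations of $A$. To see this, read the two sides of a relation from $w$. We get two positive words in $\sigma_1,\sigma_2$ that induce the same permutation, and in which no pair of points is swapped twice. The only positive words in which no pair is swapped twice are

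$$1,\quad\sigma_1,\quad\sigma_2,\quad\sigma_1\sigma_2,\quad\sigma_2\sigma_1,\quad\sigma_1\sigma_2\sigma_1,\quad\sigma_2\sigma_1\sigma_2.$$

Only the last two induce the same permutation, and they are equal in $B_3$.

So $A$ acts on $B_3\times W$, and the action commutes with left multiplication by $B_3$. Hence the formula $(1,1)\cdot z=(\theta(z),1)$ defines a homomorphism $\theta:P\to B_3$. Along any word representing an element of $P$ the points return to their original order, so $\theta$ takes values in the pure braid group $PB_3$. Recall that $PB_3$ is the direct product of its centre and the free group with basis $\sigma_1^2,\sigma_2^2$. (The free factor is the kernel of deleting the middle strand; see [KT, §1.3].)

Since $\alpha,\beta$ are positive and $\beta\notin V_u$, also $\gamma\notin V_u$. Thus $u$ crosses $\alpha$ but neither $\beta$ nor $\gamma$. Along $u$, the point $p_3$ stays rightmost, while $p_1$ and $p_2$ are swapped at least once. So $\theta(u)=\sigma_1^{2k}$ with $k\geq1$. Symmetrically, $\theta(v)=\sigma_2^{2l}$ with $l\ge1$. These are non-commuting elements of the free factor, and projecting onto that factor completes the proof. ∎

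### Proof of undecidability in Theorem 1

Lemma 3, with $\alpha=e_s$ and $\beta=e_t$, shows that

$$s^2\text{ and }t^2\text{ are independent in }P\text{ whenever }s\neq t\text{ and }m_{st}\neq2.\tag{5}$$

**Case (Q).** By (5), Proposition 2 applies to $(a,b,c,d)=(s_1^2,s_2^2,s_3^2,s_4^2)$.

**Case (T).** Name the vertices $r,s,t$ so that $rs$ and $st$ are edges and $m_{st}\ge3$. In $P$ take

$$a=(rs)^{m_{rs}},\qquad b=s^2,\qquad c=(st)^{m_{st}},\qquad d=t^2.$$

For any edge $st$ with label $m$, the defining relation gives $(st)^m=(ts)^m$, so this element commutes with $s$ and $t$. Hence the three commutation relations hold. By (5), $b$ and $d$ are independent.

The first letter of $a$ crosses $\alpha=e_r\notin V_c$. The second letter of $c$ crosses $\beta=se_t=e_t+2\cos(\pi/m_{st})\,e_s\notin V_a$. We have

$$(\alpha\mid\beta)=-\cos\frac{\pi}{m_{rt}}-2\cos\frac{\pi}{m_{st}}\cos\frac{\pi}{m_{rs}}<0,$$

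because $m_{st}\geq3$ and $m_{rs},m_{rt}$ are not both 2. By Lemma 3, $a$ and $c$ are independent, and Proposition 2 applies.

In both cases $A$ contains a fixed finitely generated submonoid with undecidable membership. This proves the last assertion of Theorem 1 and the implication $1\Rightarrow3$. ∎

For the four-strand braid group, with standard generators $r,s,t$, the two maps to $PB_3$ are simply deletion of the first strand and deletion of the third strand.

## 4. Decidability

The implication $2\Rightarrow1$ is immediate, so it remains to prove $3\Rightarrow2$. The first lemma adapts Wolk's result on unlabelled graphs [W].

**Lemma 4.** *Suppose that $\Gamma$ is connected, has at least three vertices, and contains neither (T) nor (Q). Then some vertex is joined to all the others by edges labelled 2.*

**Proof.** Put $C(v)=\{v\}\cup\{s:m_{vs}=2\}$, and choose $v$ with $|C(v)|$ maximal. There is a connected triple of vertices, and it carries at least two labels 2, so $|C(v)|\geq3$.

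Suppose that $C(v)\ne S$. Some $w\notin C(v)$ is adjacent to a vertex of $C(v)$, so $\{v,u,w\}$ is connected for some $u\in C(v)\setminus\{v\}$. Since $m_{vw}\ne2$ and (T) is excluded, $m_{uw}=2$. Thus $w\in C(u)\setminus C(v)$. By maximality there is a vertex $z\in C(v)\setminus C(u)$. But then $z,v,u,w$ form a configuration (Q). ∎

A subset of $\mathbb N^k$ is *semilinear* if it is a finite union of translates of finitely generated submonoids. The *Parikh image* of a language is the set of vectors that count the letters in its words. We use three classical facts, all of which are effective.

- The Parikh image of a context-free language is semilinear [P].
- Every semilinear set is the Parikh image of a regular language. This is immediate from the definition.
- The solutions of an integer linear equation that lie in a given semilinear set form a semilinear set [GS].

Let $G$ be a finitely generated group. Consider a finite directed graph with edge set $E$, whose edges are labelled by elements of $G$. For vertices $p,q$, let $L_{pq}\subseteq E^*$ be the set of paths from $p$ to $q$ whose label is $1$ in $G$. Call $G$ **tame** if the Parikh image of $L_{pq}$ is always semilinear and can be computed from these data. This is a form of the SLI property of [LS].

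A tame group has decidable rational subset membership problem. Indeed, $z\in R$ if and only if $1\in z^{-1}R$, and this asks whether one of finitely many sets $L_{pq}$ is non-empty.

**Lemma 5** (cf. [LS]). *Finite groups are tame. Tameness is preserved by finitely generated subgroups, direct products with $\mathbb Z$, and free products.*

**Proof.** For a finite group, $L_{pq}$ is effectively regular. For a subgroup, rewrite the labels in the generators of the larger group. For $G\times\mathbb Z$, the $\mathbb Z$-coordinate of the label of a path is a linear function of its edge counts, so we need only impose one linear equation.

Now let $G=G_1*G_2$ with both factors tame. Subdivide the edges so that $E=E_1\sqcup E_2$, with $E_i$ labelled in $G_i$. An original edge can be counted by its first piece. For every pair of vertices $p,q$, add a new edge $X_{pq}$ from $p$ to $q$ with label $1$.

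Let $K_{pq}$ be the set of paths from $p$ to $q$ in the enlarged graph that have label $1$ and avoid $E_1$ or avoid $E_2$. Since the factors are tame, its Parikh image is effectively semilinear. Consider the grammar with terminals $E$, non-terminals $X_{pq}$, and the possibly infinite set of productions

$$X_{pq}\to w\qquad(w\in K_{pq}).$$

We claim that $X_{pq}$ derives exactly the paths from $p$ to $q$ in the enlarged graph that have label $1$. Productions preserve endpoints and labels, which gives one inclusion.

For the other, induct on the number of $E$-edges in such a path. If it avoids $E_1$ or $E_2$, it lies in $K_{pq}$. Otherwise cut it into subpaths that alternately meet $E_1$ but not $E_2$, and $E_2$ but not $E_1$. By the normal form theorem for free products, one of these subpaths has label $1$. It lies in some $K_{p'q'}$. Replace it by $X_{p'q'}$ and apply the induction hypothesis. This proves the claim, so the terminal words derived from $X_{pq}$ form $L_{pq}$.

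Finally, replace each $K_{pq}$ by a regular language with the same Parikh image. The Parikh images of the generated languages do not change, since they do not depend on the order of letters in a production. A grammar with regular sets of right-hand sides is effectively equivalent to a context-free grammar. Parikh's theorem finishes the proof. ∎

### Proof of $3\Rightarrow2$

We show that $A$ is tame, by induction on $|S|$. Condition 3 passes to induced subgraphs, and the groups $1$ and $\mathbb Z$ are tame by Lemma 5.

If $\Gamma$ is disconnected, then $A$ is a free product of Artin groups on fewer vertices. If $\Gamma$ is connected and $|S|\geq3$, then Lemma 4 gives $A=A(\Gamma\setminus v)\times\mathbb Z$. In both cases Lemma 5 applies.

There remains a single edge $st$ with label $m$. Put $y=st$.

- If $m=2k$, then $A=\langle s,y\mid sy^k=y^ks\rangle$. The element $z=y^k$ is central, and $A/\langle z\rangle\cong\mathbb Z*(\mathbb Z/k)$.
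- If $m=2k+1$, put $x=y^ks$. Then $A=\langle x,y\mid x^2=y^m\rangle$. The element $z=y^m$ is central, and $A/\langle z\rangle\cong(\mathbb Z/2)*(\mathbb Z/m)$.

The homomorphism $A\to\mathbb Z$ with $s,t\mapsto1$ is injective on $\langle z\rangle$. So $A$ is isomorphic to a subgroup of $(A/\langle z\rangle)\times\mathbb Z$, and it is tame by Lemma 5. This completes the proof of Theorem 1. ∎

## 5. The two companion problems

Gray and Nyberg-Brodda obtain the same classification for two further problems. With their device for choosing the target, this also follows from the proof above.

**Corollary 6** ([GN, Corollary 4.6]). *Each of the following is equivalent to the conditions of Theorem 1.*

- *For every fixed $\tau\in A$, one can decide whether a given finitely generated submonoid contains $\tau$.*
- *One can decide whether two given finitely generated subsemigroups of $A$ intersect.*

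**Proof.** Condition 2 implies both statements. For the second, subsemigroups $U$ and $U'$ intersect exactly when $1$ lies in the rational set $U^{-1}U'$.

Suppose that condition 3 fails, so that the construction of Proposition 2 is available in $A$. One marker was left unused. Assign it to a new state $\mathsf{new}$, and add the transition $\mathsf{new}\xrightarrow{b^n}\mathsf{in}$. This creates no new non-empty closed path. Let $U_n$ be the semigroup generated by the elements $h_pwh_q^{-1}$ for the enlarged automaton. Put $\tau=h_{\mathsf{new}}h_{\mathsf{out}}^{-1}$, which is non-trivial and does not depend on $n$.

If $n\in Z$, then $1\in b^nR$, so $\tau\in U_n$. Conversely, suppose that $\tau^j\in U_n$ for some $j\geq1$. Compare the reduced word (4), and its analogue for $\psi$, with $(y_{\mathsf{new}}y_{\mathsf{out}}^{-1})^j$. The first maximal path runs from $\mathsf{new}$ to $\mathsf{out}$, and its label $w_1\in b^nR$ is killed by both $\varphi$ and $\psi$. By the claim in Step 2, $n\in Z$.

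Thus $n\in Z$ if and only if the monoid $U_n\cup\{1\}$ contains $\tau$, and also if and only if $U_n$ meets the semigroup generated by $\tau$. So both problems are undecidable. ∎
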